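# W+jet production in lead collisions and the flavour separation of nuclear PDFs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which nuclear parton distribution functions (nPDFs) can be determined from vector boson production in proton-lead collisions without a parametrization. At leading order, the inclusive $W^\pm$ and $Z$ distributions at one energy have an exact flat direction that changes the nuclear strangeness asymmetry. We show that $W^\pm$+jet production has no flat direction. The charged lepton, the missing transverse momentum and an untagged jet determine all nine distributions $u,\bar u,d,\bar d,s,\bar s,c,\bar c,g$, point by point in $x$, through a finite formula. The resulting estimators are unbiased and have finite variance, and the strange fraction is independent of the normalization of the data. The formula is exact at leading order for an on-shell $W$ and given proton PDFs, and it extends order by order in $\alpha_s$. The study is analytic, and no data are fitted.

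## 1. Introduction

Nuclear parton distribution functions describe the quark and gluon content of nuclei and enter every hard process in heavy ion collisions. They are obtained from global fits [1]. Because nuclear data are scarce, these fits need functional forms and relations between flavours, and it is often unclear whether a feature of the result comes from the data or from the assumptions. The strange distribution is the main example.

$W$ and $Z$ production in proton-lead (pPb) collisions was proposed as a constraint on nPDFs in [2]. Kusina et al. [3, 4] compared the first LHC data with the nCTEQ15 nPDFs and estimated their impact by reweighting. More freedom in the strange distribution lowered $\chi^2/N_{\rm data}$ for the CMS $W^+$ data from 3.23 to 2.20, and they raised the possibility of a nuclear asymmetry $s>\bar s$. The nCTEQ15WZ fit [5] then found an enhanced strange sea whose size depends on the normalization of the data. Whether this enhancement is physical, or only reflects the freedom of a poorly constrained flavour, was posed as a question in [6]. The current analyses EPPS21 [7], nNNPDF3.0 [8] and nCTEQ26 [9] all impose $s=\bar s$ at the input scale. Direct access to $s$ and $\bar s$ has relied on identifying charm, in neutrino dimuon events [10] or in $W$+charm production [11]. A recent study finds that $W+D$ production in pPb will have limited constraining power [12].

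Several ingredients of our approach are known. ATLAS has included $W/Z$+jets data in a parametrized proton fit and found sensitivity to strangeness [13]. Annihilation and Compton processes have different lepton angular distributions [14, 15, 16]. Multi-differential dijet cross sections have been proposed for resolving nuclear modifications in $x$ [17]. The unmeasured longitudinal momentum of the neutrino is usually treated by iterated weights [18] or by a random choice of solution [19].

In this work we first identify a combination of flavours that the inclusive data leave undetermined. We then prove that $W^\pm$+jet production at a single energy determines all eight quark and antiquark distributions and the gluon. This needs no parametrization, no relation between flavours and no charm tagging. To our knowledge no such determination has been given before. Finally, we derive the consequences for reweighting and for the strange distribution.

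## 2. Limits of the inclusive vector boson data

We assume collinear factorization with four massless flavours and Cabibbo mixing. Bosons are on shell, and $M\equiv M_W$. All PDFs are smooth and are taken at one fixed scale of order $M$. The proton moves towards positive rapidity, and its PDFs $u,d,\dots$, evaluated at $x_1$, are regarded as known. The unknown nPDFs $u^A,d^A,\dots$ are given per nucleon, are evaluated at $x_2$, and vanish for $x_2>1$. We work at leading order (LO) until Sec. 4.3.

Cabibbo mixing is absorbed in the proton combinations

$$
u_\theta=u\cos^2\theta_C+c\sin^2\theta_C,\qquad c_\theta=u\sin^2\theta_C+c\cos^2\theta_C ,\tag{1}
$$

and in the same combinations of $(d,s)$, $(\bar u,\bar c)$ and $(\bar d,\bar s)$.

Any inclusive $W^+$ distribution, with any lepton cuts, depends on the nucleus only through

$$
L_1=u_\theta\,\bar d^A+c_\theta\,\bar s^A,\qquad L_2=\bar d_\theta\,u^A+\bar s_\theta\,c^A ,\tag{2}
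$$

taken at $x_1=x_W\equiv M^2/(x_2s_{NN})$. For $W^-$, quarks and antiquarks are exchanged. The $Z$ rapidity distribution, with cuts symmetric in the two leptons, depends on the down-type nPDFs through

$$
d\,\bar d^A+s\,\bar s^A+\bar d\,d^A+\bar s\,s^A ,
$$

taken at $x_1=x_Z\equiv M_Z^2/(x_2s_{NN})$. We define

$$
r=\frac{c_\theta}{u_\theta},\qquad \bar r=\frac{\bar c_\theta}{\bar u_\theta},\qquad
\Delta=s(x_Z)-r(x_W)\,d(x_Z),\qquad \bar\Delta=\bar s(x_Z)-\bar r(x_W)\,\bar d(x_Z).\tag{3}
$$

For an arbitrary function $f(x_2)$, consider the change

$$
\delta\bar s^A=\bar\Delta f,\qquad \delta\bar d^A=-r\bar\Delta f,\qquad
\delta s^A=-\Delta f,\qquad \delta d^A=\bar r\Delta f .\tag{4}
$$

It leaves Eq. (2) and its conjugate unchanged. The $Z$ combination changes by $\Delta\bar\Delta f-\bar\Delta\Delta f=0$. The asymmetry $s^A-\bar s^A$, however, changes by $-(\Delta+\bar\Delta)f$.

The number and momentum sum rules impose only three linear conditions on $f$, and small $f$ preserves positivity. These data therefore cannot by themselves establish a nuclear strangeness asymmetry at LO, however precise they are. Any preference for one must come from the assumed shapes or from other measurements.

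There is a second limitation. Suppose that $N=d\,\bar d^A+s\,\bar s^A$ could be isolated from the neutral-current data. Then

$$
\bar s^A=\frac{N/d-L_1/u_\theta}{s/d-r}.\tag{5}
$$

Since $r\ge\tan^2\theta_C\simeq0.05$, the denominator becomes small in the valence region of the proton, and it is negative once $s/d<0.05$. This happens at forward rapidity, where the small-$x$ nPDFs are probed. The cause is that both the $W$ and the $Z$ are then produced by first-generation quarks of the proton, which rarely annihilate with a strange antiquark.

## 3. Strange contribution to W+jet production

A gluon from the proton couples equally to $\bar d^A$ and $\bar s^A$, so it supplies the missing information. It enters at LO when the $W$ recoils against a jet. In this section we show that its contribution can be separated from the other channels.

Let $p_1$ and $p_2$ be the parton momenta from the proton and the nucleus. Let $q$, $k$ and $\ell$ be the momenta of the $W$, the jet and the charged lepton. We label a configuration by

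$$
X=(q_T,\eta_j,y,\eta_\ell,\psi),\qquad dX=dq_T^2\,d\eta_j\,dy\,d\eta_\ell\,d\psi .
$$

Here $y$ is the $W$ rapidity and $\psi$ is the azimuthal angle between $\ell$ and $q$. With $M_T^2=M^2+q_T^2$ and $\epsilon=\eta_\ell-y$, momentum conservation and $2q\cdot\ell=M^2$ give

$$
x_{1,2}=\frac{M_Te^{\pm y}+q_Te^{\pm\eta_j}}{\sqrt{s_{NN}}},\qquad
\ell_T=\frac{M^2}{2(M_T\cosh\epsilon-q_T\cos\psi)} .\tag{6}
$$

We use $\hat s=x_1x_2s_{NN}$, $K=\hat s-M^2$ and $\Sigma=\hat s+M^2$, together with the invariants

$$
\begin{aligned}
&t_i=2p_i\cdot k, && t_1+t_2=K,\qquad t_1t_2=\hat s\,q_T^2,\\
&a_i=2p_i\cdot q=\hat s-t_i, && a_1+a_2=\Sigma,\\
&\lambda_{1,2}=2p_{1,2}\cdot\ell=a_{1,2}\,\frac{\ell_T}{M_T}\,e^{\mp\epsilon}, && \lambda_k=2k\cdot\ell=\lambda_1+\lambda_2-M^2 .
\end{aligned}\tag{7}
$$

For $0\to q\bar q'g\,l\bar l'$ with a left-handed current, the squared tree amplitude is proportional to $(s_{ql}^2+s_{\bar q'\bar l'}^2)/(s_{qg}s_{\bar q'g})$, where $s_{ij}=2p_i\cdot p_j$ [20]. Crossing gives six channels for $W^+$. They are listed below, summed over the flavour of the jet, with $C_F=4/3$ and $T_R=1/2$.

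| $\alpha$ | Luminosity $L_\alpha$ | $\kappa_\alpha$ | $P_\alpha$ |
|---|---|---|---|
| 1 | $u_\theta\bar d^A+c_\theta\bar s^A$ | $C_F$ | $\hat s\,[\lambda_1^2+(a_2-\lambda_2)^2]$ |
| 2 | $\bar d_\theta u^A+\bar s_\theta c^A$ | $C_F$ | $\hat s\,[(a_1-\lambda_1)^2+\lambda_2^2]$ |
| 3 | $(u+c)\,g^A$ | $T_R$ | $t_1[\lambda_1^2+(K-\lambda_k)^2]$ |
| 4 | $(\bar d+\bar s)\,g^A$ | $T_R$ | $t_1[(a_1-\lambda_1)^2+\lambda_k^2]$ |
| 5 | $g\,(u^A+c^A)$ | $T_R$ | $t_2[\lambda_2^2+(K-\lambda_k)^2]$ |
| 6 | $g\,(\bar d^A+\bar s^A)$ | $T_R$ | $t_2[(a_2-\lambda_2)^2+\lambda_k^2]$ |

By CP, the same table holds for $W^-$ with quarks and antiquarks exchanged. The partonic cross sections are

$$
d\hat\sigma_\alpha=\frac{\sqrt2\pi G_FM^2\,{\rm Br}}{3}\;\frac{\alpha_s\kappa_\alpha}{2\pi}\;\frac{3P_\alpha}{\hat s^3t_1t_2}\;dt_1\,\frac{d\Omega}{4\pi},\tag{8}
$$

where $\Omega$ is the lepton direction in the $W$ rest frame and Br is the leptonic branching ratio. The phase space satisfies $d\Omega=(4\ell_T^2/M^2)\,d\eta_\ell\,d\psi$ and $dx_1dx_2dt_1=(\hat s/s_{NN})\,dq_T^2\,dy\,d\eta_j$. Hence

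$$
R(X)\equiv\frac{d\sigma}{dX}=\sum_{\alpha=1}^6\pi_\alpha(X)\,L_\alpha(x_1,x_2),\qquad
\pi_\alpha=\frac{\alpha_sG_F\,{\rm Br}}{\sqrt2\pi s_{NN}}\,\frac{\ell_T^2}{\hat s^3q_T^2}\,\kappa_\alpha P_\alpha .\tag{9}
$$

The six luminosities determine five nPDFs algebraically:

$$
\begin{aligned}
&\bar s^A=\frac{L_6/g-L_1/u_\theta}{1-c_\theta/u_\theta}, &&\bar d^A=\frac{L_6}{g}-\bar s^A,\\
&c^A=\frac{L_5/g-L_2/\bar d_\theta}{1-\bar s_\theta/\bar d_\theta}, &&u^A=\frac{L_5}{g}-c^A, \qquad g^A=\frac{L_3}{u+c}.
\end{aligned}\tag{10}
$$

The $W^-$ luminosities give $s^A$, $d^A$, $\bar c^A$ and $\bar u^A$ in the same way. Since $u_\theta-c_\theta=(u-c)\cos2\theta_C$, all denominators are nonzero if the proton PDFs are positive and

$$
u\ne c,\qquad \bar u\neq\bar c,\qquad d\ne s,\qquad \bar d\ne\bar s\qquad\text{at } x_1 .\tag{11}
$$

Current proton fits satisfy this condition near $x_1=0.1$.

With $F=(u^A,c^A,\bar d^A,\bar s^A,g^A)^T$, we write the table as $L=\Lambda(x_1)F(x_2)$. Equation (10) then defines a $5\times6$ matrix $\Lambda^+(x_1)$ with $\Lambda^+\Lambda=1$.

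It remains to separate the channels. We show that *at fixed $x_1$ and $x_2$, the six $P_\alpha$ are linearly independent even on the surface $\epsilon=0$*. This surface is the Jacobian edge, where the transverse mass of the lepton pair equals $M$.

At $\epsilon=0$ we set $\ell_T/M_T=(1+z)/2$. Then $\lambda_i=a_i(1+z)/2$ and $\lambda_k=(K+\Sigma z)/2$. For six constants $n_\alpha$, let $e_i=n_{2i-1}+n_{2i}$ and $o_i=n_{2i-1}-n_{2i}$. The table gives

$$
\begin{aligned}
4\sum_\alpha n_\alpha P_\alpha={}&(1+z^2)\left[\hat s(a_1^2+a_2^2)e_1+t_1a_1^2e_2+t_2a_2^2e_3\right]+(K^2+\Sigma^2z^2)(t_1e_2+t_2e_3)\\
&+2z\left[\hat s\Sigma(t_2-t_1)o_1+t_1(a_1^2-K\Sigma)o_2+t_2(a_2^2-K\Sigma)o_3\right].
\end{aligned}\tag{12}
$$

With $t_2=K-t_1$, $a_1=\hat s-t_1$ and $a_2=M^2+t_1$, this is a polynomial in $t_1$ and $z$. Suppose it vanishes on an open set of $(t_1,\psi)$. Since $z$ varies with $\psi$ at fixed $t_1$, the polynomial vanishes identically.

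The difference of the $z^2$ and $z^0$ coefficients is $4\hat sM^2(t_1e_2+t_2e_3)$, so $e_2=e_3=0$. The $z^0$ coefficient then gives $e_1=0$. In the last bracket, the coefficient of $t_1^3$ is $o_2-o_3$. With $o_2=o_3$, the coefficient of $t_1^2$ is $-(\hat s+3M^2)o_2$. Thus $o_2=o_3=0$, and finally $o_1=0$. All $n_\alpha$ vanish, which proves the independence.

## 4. Impact of W+jet data on nPDFs

The density $R(X)$ is not observable, because the $W$ rapidity is not measured. By Eq. (6), the lepton and the missing transverse momentum fix only $|\epsilon|$. Each event is therefore compatible with two configurations, $X$ and $X^*$, related by $y\to2\eta_\ell-y$. This reflection preserves $dX$. If every event is entered once for each solution, the measured density is

$$
\rho(X)=R(X)+R(X^*).\tag{13}
$$

We take the detector to be ideal inside its acceptance. Our main result is the following.

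*Let the acceptance contain a neighbourhood of a configuration with $\epsilon=0$ and $x_2=x_0$, and let Eq. (11) hold at its $x_1$. Then there is an interval $I$ around $x_0$ on which the measured $W^+$ and $W^-$ densities determine all nine nPDFs, through Eq. (17) below. No information on the nPDFs outside $I$ is needed.*

The hypothesis is met over a wide range. As an example, take $\sqrt{s_{NN}}=8.16$ TeV, $q_T=30$ GeV, $\eta_j=3$ and $\psi=\pi/2$, so that $\ell_T\simeq38$ GeV. Let $y=\eta_\ell$ run over the CMS muon acceptance $-2.86<\eta_\ell<1.93$ [21]. Equation (6) then gives $1.7\times10^{-3}\lesssim x_0\lesssim0.18$, with $0.07<x_1<0.15$ throughout.

To derive the result, write $x=x_2(X)$ and $x'=x_2(X^*)$. From Eq. (6) and $a_1/\hat s=M_Te^{-y}/(x\sqrt{s_{NN}})$,

$$
x'=x\left[1+\frac{a_1}{\hat s}\left(e^{-2\epsilon}-1\right)\right].\tag{14}
$$

At fixed $(x_1,x,t_1)$, the derivative $\partial x'/\partial\epsilon$ never vanishes. Hence $(x_1,x,x',t_1,\psi)$ are smooth coordinates for $X$, and $x'=x$ holds exactly when $X^*=X$.

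Choose a box inside the acceptance around the given configuration, with $x,x'\in I$. Within it choose smooth bump functions $h(t_1,\psi)\ge0$ and $j(x_1)\ge0$, with $h\not\equiv0$ and $\int j\,dx_1=1$. We project on the channels with the dual basis, as in the method of optimal observables [22]:

$$
\begin{aligned}
\Gamma(x_1,x,x')&=\int dt_1d\psi\;h\;\pi(X)\,\pi(X)^T,\\
m(x,x')&=\int dx_1\,j\;\Lambda^+(x_1)\,\Gamma^{-1}\!\int dt_1d\psi\;h\;\pi(X)\,\rho(X).
\end{aligned}\tag{15}
$$

Here $\pi=(\pi_1,\dots,\pi_6)^T$. By Sec. 3, the Gram matrix $\Gamma$ is positive definite at $x=x'=x_0$. By continuity it is invertible when $I$ and the range of $x_1$ are small enough. The vector $m$ is thus a measurable quantity.

Inserting Eqs. (9) and (13), the term $R(X)$ gives exactly $F(x)$. In the term $R(X^*)$ the nPDFs are evaluated at the fixed value $x'$, so they can be taken out of the integrals:

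$$
\begin{aligned}
m(x,x')&=F(x)+B(x,x')F(x'),\\
B(x,x')&=\int dx_1\,j\;\Lambda^+(x_1)\,\Gamma^{-1}\!\int dt_1d\psi\;h\;\pi(X)\,\pi(X^*)^T\Lambda\big(x_1(X^*)\big).
\end{aligned}\tag{16}
$$

The $5\times5$ matrix $B$ is smooth and depends only on kinematics and proton PDFs. Moreover $B(x,x)=1$, because then $X^*=X$.

One relation of the form (16) contains two unknown vectors, but three of them form a closed system. Take any $x,x',x''\in I$ and abbreviate $B_1=B(x,x')$, $B_2=B(x',x'')$ and $B_3=B(x'',x)$. In the combination $m(x,x')-B_1m(x',x'')+B_1B_2\,m(x'',x)$, both $F(x')$ and $F(x'')$ cancel, and $(1+B_1B_2B_3)F(x)$ remains. This matrix equals twice the identity when the three points coincide, so it is invertible for a small enough $I$. Therefore

$$
\boxed{\;F(x)=\big(1+B_1B_2B_3\big)^{-1}\Big[m(x,x')-B_1\,m(x',x'')+B_1B_2\,m(x'',x)\Big]\;}\tag{17}
$$

The same steps for $W^-$ give the other four quark distributions and a second determination of the gluon. This completes the derivation. The width of $I$ only has to make two known matrices invertible, and Eq. (17) has no error that depends on it.

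We next show that the inversion is stable against statistical fluctuations. Average Eq. (17) over $x',x''\in I$ with a smooth normalized weight, and integrate it against a five-component test function $\phi(x)$. Each of the three terms becomes an integral of $\rho$ over the five-dimensional box:

$$
\int_I\phi^TF\,dx=\int dX\,\omega_\phi(X)\,\rho(X),\qquad
|\omega_\phi|\le{\rm const}\cdot\Big(|\phi(x)|+|\phi(x')|+\int_I|\phi|\Big).\tag{18}
$$

The bound holds because all the matrices, and the Jacobian of the coordinates, are bounded on the box. The density $\rho$ is bounded there as well. Hence there is a constant $V$, independent of $\phi$, with $\int dX\,\omega_\phi^2\rho\le\tfrac12V\|\phi\|^2$, where $\|\cdot\|$ is the $L^2$ norm on $I$.

For a nucleon-nucleon luminosity $\mathcal L$, Poisson statistics then give

$$
\hat F_\phi=\frac1{\mathcal L}\sum_{\rm events}\big[\omega_\phi(X)+\omega_\phi(X^*)\big],\qquad
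\langle\hat F_\phi\rangle=\int_I\phi^TF\,dx,\qquad
{\rm Var}\,\hat F_\phi\le\frac{V\|\phi\|^2}{\mathcal L}.\tag{19}
$$

Every bin average of every nPDF is thus measured without bias, with an error that falls as $\mathcal L^{-1/2}$.

This carries over to reweighting, where a replica receives the weight $e^{-\chi^2/2T}$ for a tolerance $T$ [4, 23]. Take pseudo-data equal to the prediction of $F$, with fine bins and statistical errors. A replica $F+\delta F$ then has $\chi^2=\tfrac12\mathcal L\int dX\,(\delta\rho)^2/\rho$, where the factor $\tfrac12$ corrects for entering each event twice. Applying Eq. (18) to $\delta F$ with $\phi=\delta F$, and using the Cauchy–Schwarz inequality, gives

$$
\chi^2\ \ge\ \frac{\mathcal L}{V}\,\|\delta F\|^2 .\tag{20}
$$

Every deformation is therefore suppressed, whatever its flavour or shape. In contrast, replicas that differ by Eq. (4) receive equal weights from the inclusive data at any luminosity.

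### 4.1 Strange contribution

The strange fractions follow from Eq. (10):

$$
\frac{\bar s^A}{\bar d^A+\bar s^A}=\frac{1}{1-r}\left(1-\frac{g\,L_1}{u_\theta L_6}\right)_{W^+},\qquad
\frac{s^A}{d^A+s^A}=\frac{1}{1-\bar r}\left(1-\frac{g\,L_1}{\bar u_\theta L_6}\right)_{W^-}.\tag{21}
$$

Equation (17) is linear in the data, so a normalization error rescales all the nPDFs by one factor and cancels in these fractions. A flavour-independent shadowing factor cancels too, as does $\alpha_s$. The measurement therefore distinguishes an enhanced strange sea from weaker shadowing or a shifted normalization, which is the ambiguity met in [4, 5, 6]. Since $s^A$ and $\bar s^A$ come from separate samples, it also tests the asymmetry suggested in [4].

Comparing Eqs. (5) and (10), the gluon replaces the denominator $s/d-r$ by $1-r$. For the illustrative values $s/d=0.2$ and $c/u=0.05$, these are $0.10$ and $0.90$. Towards forward rapidity the first passes through zero, while the second approaches $1-\tan^2\theta_C\simeq0.95$. This comparison concerns the flavour separation only. The $W$+jet sample is smaller than the inclusive one, and the projection on channels also costs statistics.

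### 4.2 Events away from the Jacobian edge

Equation (17) uses events near $\epsilon=0$, where the $W$ width matters most. The edge can be avoided at the price of using larger $x$. Suppose that for every $x\in[x_{\min},1]$ the acceptance contains a neighbourhood of a configuration with $x_2=x$ and $\epsilon<0$, at which Eq. (11) holds.

Let $h$ depend also on $\epsilon$, with support in $x'\ge(1+\delta)x$, and integrate over $\epsilon$ in Eq. (15). A finite partition of unity in $x$ allows one $\delta>0$ for the whole range. The matrix $\Gamma$ is again invertible. Indeed, $(t_1,\lambda_1,\lambda_2)$ now cover an open set, and a polynomial relation among the $P_\alpha$ would persist at $\epsilon=0$, contradicting Sec. 3.

Equation (16) becomes $m=F+\mathcal BF$, where $(\mathcal BF)(x)$ involves $F$ only at arguments of at least $(1+\delta)x$. Since $F$ vanishes above 1, the inverse is a finite sum:

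$$
F=\sum_{i=0}^{n}(-\mathcal B)^i\,m,\qquad (1+\delta)^{n+1}x_{\min}>1 .\tag{22}
$$

If the nPDFs are known above some $x_{\max}$, the acceptance is needed only up to that value.

### 4.3 Higher orders

For events with additional partons we define $q_T$, $\psi$, $\eta_\ell$ and $y$ from the leptons as before. We set $\eta_j=\ln(q_T/k^-)$, where $k^-=k^0-k^3$ belongs to the hardest jet. This definition is infrared safe and agrees with the earlier one at LO.

One of $X$ and $X^*$ contains the true $W$ momentum, and all other particles carry non-negative minus momentum. The nuclear parton therefore has a momentum fraction of at least $\min(x,x')$.

Let $F$ now collect all nine nPDFs. Let $\hat F$ be the result of applying Eq. (22) to the full cross section on $[x_{\min},1]$. One may equally use Eq. (17), averaged over $x',x''\ge x$. Collinear factorization gives

$$
\hat F=F+\sum_{n\ge1}\alpha_s^n\,\mathcal D_nF .\tag{23}
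$$

The operators $\mathcal D_n$ are linear and are calculable from the proton PDFs. By the kinematic bound above, $(\mathcal D_nF)(x)$ involves only fractions of at least $x$. They also preserve smoothness, because a longitudinal boost leaves the partonic cross section invariant and moves all the $x$ dependence into the PDFs and the smooth weights.

Equation (23) thus has the unique solution

$$
F=\sum_{n\ge0}\alpha_s^nF_n,\qquad F_0=\hat F,\qquad F_n=-\sum_{i=1}^n\mathcal D_iF_{n-i}.\tag{24}
$$

This is a statement about each order of perturbation theory, and we make no claim about convergence. Unlike the LO formula (17), the corrections need the nPDFs at larger $x$. The operators $\mathcal D_1$ and $\mathcal D_2$ can be obtained from existing NLO and NNLO calculations of $W$+jet production [24].

## 5. Conclusions

We have studied what vector boson production in pPb collisions can determine without a parametrization of the nPDFs. At LO, the inclusive $W^\pm$ and $Z$ distributions at one energy leave a free function that contains the strangeness asymmetry. Their leverage on $\bar s^A$ also degrades at forward rapidity.

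Measuring the recoiling jet removes both limitations. All nine nPDFs then follow from Eq. (17), with finite statistical errors and without charm tagging. In particular, the condition $s=\bar s$ of the current global analyses becomes testable, and the strange fraction is separated from shadowing and from the normalization of the data.

These results concern what a future measurement determines, and they do not yet provide a new nPDF set. We have not evaluated the constant $V$, so we do not claim smaller error bands than those of the global fits at any given luminosity. Establishing that requires a numerical study that includes the $W$ width, the detector resolution and the proton PDF uncertainties.
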